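\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sup}{\operatorname{sup}^{+}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Pointwise Approximation for $L_p(VN(G))$]
{Pointwise Approximation in Non-commutative $L_p$-Spaces and the Approximation Property of Discrete Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a countable group with the approximation property of Haagerup and Kraus. We construct one sequence of finitely supported Fourier multipliers which, for every $1<p<\infty$, is eventually completely contractive on $L_p(VN(G))$, satisfies the maximal inequality of strong type $(p,p)$, and converges bilaterally almost uniformly. The convergence can be extended to any prescribed superlinear Orlicz class, and in this form the result characterizes the approximation property. We also show that, for fixed $1<p<\infty$, the approximation property of a separable $L_p$-space of a finite von Neumann algebra always implies its pointwise version.
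\end{abstract}

\maketitle

\section{Introduction}

Approximation properties of a discrete group $G$ describe the ways in which Fourier series in the group von Neumann algebra $VN(G)$ can be summed. Junge and Ruan \cite{JR} proved that the approximation property (AP) of Haagerup and Kraus \cite{HK} implies the operator space approximation property of $L_p(VN(G))$ for $1<p<\infty$. When $VN(G)$ also has the QWEP, they obtained for each $p$ a net of finitely supported, completely contractive multipliers converging in the point-norm topology. Lafforgue and de la Salle \cite{LS} proved a Schur multiplier version without the QWEP. They also showed that $L_p(VN(SL(3,\mathbb Z)))$ fails the completely bounded approximation property (CBAP) for $p\notin[4/3,4]$, a range which Lai and Liu \cite{LL} have shown to be sharp. See \cite{HX} for further recent work on approximation in norm.

Much less is known about the analogue of convergence almost everywhere. Following the work of Chen, Xu and Yin \cite{CXY} on quantum tori, Hong, Wang and Wang \cite{HWW} constructed pointwise convergent summation methods for amenable groups when $p>1$. For $p\ge2$ they also treated groups with the ACPAP, a subclass of the weakly amenable groups with the Haagerup property. Their method compares the multipliers with the Markov semigroup of a proper conditionally negative definite function, so it does not reach infinite groups with property (T). Symbols which factor through $\mathbb R^d$ are treated in \cite{HWWX}. The purpose of this paper is to show that the AP alone gives pointwise convergence, and to find a form of the Junge--Ruan theorem which has a converse.

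A \emph{summation method} on $G$ is a sequence of finitely supported functions $\p_n$ converging pointwise to $1$. We write $T_\p$ for the Fourier multiplier with symbol $\p$. We let it act on $\M=N\overline\otimes VN(G)$, where the \emph{coefficient algebra} $N$ is any von Neumann algebra with a normal faithful tracial state. A sequence $x_n$ converges to $x$ \emph{bilaterally almost uniformly} (b.a.u.) if for every $\e>0$ there is a projection $e$ with $\tau(1-e)<\e$ and $\|e(x_n-x)e\|_\infty\to0$. It converges \emph{almost uniformly} (a.u.) if one can have $\|(x_n-x)e\|_\infty\to0$. A \emph{weight} is a non-decreasing unbounded function $w:[2,\infty)\to[1,\infty)$. A non-decreasing function $\Phi:[0,\infty)\to[0,\infty)$ is \emph{superlinear} if $\Phi(t)/t\to\infty$. Our main results are the following.

\begin{theorem}\label{T1}
Let $G$ be a countable group with the AP, let $w$ be a weight and let $\Phi$ be superlinear. There is a summation method $(\p_n)$ such that the maps $T_n=T_{\p_n}$ have the following properties, for every coefficient algebra $N$.
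\begin{itemize}
\item[(1)] For $2\le p<\infty$, the norms of $T_n$ on $L_p(\M)$ and on $L_{p'}(\M)$ are at most $w(p)$ for all $n$, and at most $1$ for $n\ge p$.
\item[(2)] For $1<p<\infty$, with $C_p$ depending only on $p$ and $w$,
\begin{equation}\label{max}
\|\Sup_n T_nx\|_p\le C_p\|x\|_p\qquad(x\in L_p(\M)).
\end{equation}
\item[(3)] If $x\in L_p(\M)$ and $1<p<\infty$, then $T_nx\to x$ in norm and b.a.u. If $p\ge2$, the convergence is a.u.
\item[(4)] If $\tau(\Phi(|x|))<\infty$, then $T_nx\to x$ in $L_1(\M)$ and b.a.u.
\end{itemize}
\end{theorem}

The QWEP is not assumed, but the main points are the uniformity in $p$ and the pointwise assertions. A bounded $w$ in (1), or $\Phi(t)=t$ in (4), would force $G$ to be weakly amenable, and a.u.\ convergence fails below $p=2$ for every summation method on an infinite group (Remark \ref{sharp}). The hypothesis on $G$ is also necessary.

\begin{theorem}\label{T2}
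For a countable group $G$ the following are equivalent.
\begin{itemize}
\item[(1)] $G$ has the AP.
\item[(2)] For every weight $w$ there is a summation method such that the cb-norm of $T_{\p_n}$ on $L_p(VN(G))$ is at most $w(p)$, for all $n$ and all $2\le p<\infty$.
\item[(3)] For every superlinear $\Phi$ there is a summation method such that $T_{\p_n}x\to x$ in $L_1(\M)$ and b.a.u., for all $N$ and all $x$ with $\tau(\Phi(|x|))<\infty$.
\end{itemize}
\end{theorem}

This may be compared with the characterization of the AP by Crann and Neufang \cite{CN}, which uses nets of Fej\'er means in crossed products. For a single exponent, we can pass from norm convergence to pointwise convergence without any assumption on the group, and even without a group.

\begin{theorem}\label{T3}
Let $1<p<\infty$, and let $R$ be a von Neumann algebra with separable predual and a normal faithful tracial state. Then $L_p(R)$ has Grothendieck's approximation property if and only if there are finite-rank contractions $T_n$ on $L_p(R)$ which satisfy \eqref{max} on $L_p(R)$ and for which $T_nx\to x$ in norm and b.a.u.\ for every $x$. It has the CBAP if and only if, in addition, the $T_n$ can be chosen completely contractive, with \eqref{max} valid uniformly for matrix coefficients.

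If $R=VN(G)$ and some summation method is uniformly bounded (respectively, uniformly completely bounded) on $L_p(R)$, then the $T_n$ in the first (respectively, second) assertion can be taken from a summation method.
\end{theorem}

We also prove that every countable group has an exhaustion by finite sets along which all $L_2$ Fourier series converge a.u.\ (Proposition \ref{L2}). This is an analogue of the theorem of Marcinkiewicz and Menshov on subsequences of partial sums of orthogonal series (see \cite{KS}). It was obtained in \cite{HWW} under the ACPAP. We do not know whether every countable group with the AP has one summation method converging b.a.u.\ on the whole of $L_1$.

The paper is organized as follows. In $\S2$ we fix notation and study families of operators which are uniformly close to finite-dimensional subspaces. In $\S3$ we show that averaging makes finite-rank approximations almost contractive and almost positive on $L_p$. In $\S4$ we deduce the maximal inequality from almost positivity and prove Theorem \ref{T3}. Theorems \ref{T1} and \ref{T2} are proved in $\S5$, which ends with examples.

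\section{Preliminaries}

Every von Neumann algebra below carries a normal faithful tracial state $\tau$. We fix such an algebra $R$ and a weak$^*$ dense unital $*$-subalgebra $R_0$. For $R=VN(G)$ we take $R_0=\la(\C[G])$, where $\la$ is the left regular representation. We put $\M=N\overline\otimes R$, denote by $E_N$ the conditional expectation onto $N$, and write $T$ for $id_N\otimes T$.

The letter $\cC$ denotes one of three classes of coefficient algebras: $\{\C\}$, the matrix algebras, or all of them. Set
\[
\|T\|_{p,\cC}=\sup_{N\in\cC}\|T:L_p(\M)\to L_p(\M)\|.
\]
For the second class this is the cb-norm \cite{Pi}. For the third we write $\|T\|_{(p)}$. The transpose $T'$ is defined by $\tau(T(x)y)=\tau(xT'(y))$. We call $T$ \emph{elementary} if $Tx=\sum_{i\le d}\tau(a_ix)b_i$ on $R$, with $a_i,b_i\in R_0$, and \emph{hermitian} if it preserves adjoints. For hermitian $T$ and $1<p<\infty$, let
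\[
\nu_{p,\cC}(T)=\sup\{\|(Tx)_-\|_p: N\in\cC,\ x\ge0,\ \|x\|_p\le1\},
\]
written $\nu_{(p)}(T)$ for the third class. This is the supremum of $-\tau(T(x)y)$ over positive $x,y$ in the unit balls of $L_p$ and $L_{p'}$. Hence $\nu_{p,\cC}(T)=\nu_{p',\cC}(T')$.

Let $R=VN(G)$. The Fourier coefficients of $x\in L_1(\M)$ are $\hat x(s)=E_N(x\la(s)^*)$, and $T_\p\la(s)=\p(s)\la(s)$. The space $M_0A(G)$ consists of the $\p$ for which $T_\p$ is completely bounded on $C^*_{red}(G)$, with the cb-norm. It is the dual of a completion $Q(G)$ of $\ell_1(G)$. The AP means that $1$ lies in the weak$^*$ closure of the finitely supported functions \cite{HK}. We have $T_\p'=T_{\check\p}$, where $\check\p(s)=\p(s^{-1})$. Using adjoints and the anti-automorphism $\la(s)\mapsto\la(s^{-1})$, with $N$ replaced by its opposite algebra, one sees that $\p$, $\check\p$ and $\bar\p$ give multipliers of the same norm $\|\cdot\|_{p,\cC}$. Duality and interpolation then give
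\begin{equation}\label{mono}
\|T_\p\|_{p',\cC}=\|T_\p\|_{p,\cC}\le\|T_\p\|_{r,\cC}\le\|\p\|_{M_0A}\qquad(2\le p\le r<\infty).
\end{equation}

As usual, $\|\Sup_nx_n\|_p$ is the norm of $(x_n)$ in $L_p(\M;\ell_\infty)$. We use the following facts from \cite{Ju} and \cite[\S2]{JX}. These spaces form a complex interpolation scale. For self-adjoint $x_n$ the norm equals $\inf\{\|a\|_p:-a\le x_n\le a\text{ for all }n\}$. For positive $x_n$ and $1<p<\infty$, there is $a$ with $x_n\le a$ for all $n$ and $\|a\|_p\le C$ if and only if
\begin{equation}\label{dual}
\sum_n\tau(x_ny_n)\le C\Big\|\sum_ny_n\Big\|_{p'}\quad\text{for all finite sequences }(y_n)\text{ in }\M_+.
\end{equation}
To prove that $x_n\to0$ b.a.u., it suffices to find for each $\delta>0$ a projection $e$ with $\tau(1-e)<\delta$ and $\limsup_n\|ex_ne\|_\infty\le\delta$, since one can intersect such projections. The same remark applies to a.u.\ convergence. In particular $x_n\to0$ b.a.u.\ if $\|\Sup_{n\ge k}x_n\|_p\to0$ as $k\to\infty$.

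We also need the inequality of Birman, Koplienko, Solomyak and Ando (see \cite{DD}),
\begin{equation}\label{BKS}
\|a^\theta-b^\theta\|_r\le\|a-b\|_{r\theta}^\theta\qquad(a,b\ge0,\ 0<\theta\le1,\ 1\le r<\infty).
\end{equation}
Finally, two self-adjoint elements $A,B\in\M$ have a \emph{joint spectral measure}: a positive measure $\mu$ on $\mathbb R^2$ with $\tau(f(A)g(B))=\int f(s)g(t)\,d\mu$. It comes from the commuting left and right multiplications on $L_2(\M)$. It shows that
\begin{equation}\label{klein}
q\,\tau(A^{q-1}B)\le\tau((A+B)^q)-\tau(A^q)\le q\,\tau((A+B)^{q-1}B)
\end{equation}
for $A,B\in\M_+$ and $q>1$.

Let $1\le p\le\infty$. A family of elements of the algebras $N\overline\otimes R$, with $N$ allowed to vary, is \emph{$p$-tight} if it is bounded in $L_p$ and, for every $\e>0$, there is a finite-dimensional $V\subset R_0$ such that each member is within $\e$ of the corresponding $N\otimes V$ in $L_p$. Tightness is preserved by sums and adjoints, and by products with the exponents given by H\"older's inequality. By the Weierstrass theorem, a continuous function applied to a self-adjoint $\infty$-tight family gives an $\infty$-tight family. An elementary map sends $L_p$-bounded families to $p$-tight ones.

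If $(v_i)$ is an orthonormal basis of $V$ and $x=\sum x_i\otimes v_i$, then $x_i=E_N(xv_i^*)$, so $\|x_i\|_p\le\|v_i\|_\infty\|x\|_p$. This gives the following principle.
\begin{itemize}
\item[($*$)] If $\sup_k\|S_k\|_{p,\cC}<\infty$ and $\|S_kv\|_p\to0$ for all $v\in R_0$, then $\|S_kx\|_p\to0$ uniformly on every $p$-tight family with coefficients in $\cC$.
\end{itemize}

\begin{lemma}\label{tight}
Let $1<p<\infty$. On $L_p$-bounded sets of self-adjoint elements, the maps $x\mapsto x_+\in L_p$ and $x\mapsto x_+^{p-1}\in L_{p'}$ are uniformly continuous, uniformly in $N$. They send $p$-tight families to $p$-tight and $p'$-tight families, respectively.
\end{lemma}

\begin{proof}
Since $x_+=(x+|x|)/2$, it suffices to prove the corresponding statements for $x\mapsto|x|^\beta\in L_r$, where $0<\beta\le p$ and $r=p/\beta$. By taking integer powers we may assume $\beta\le1$. Put $\theta=\beta/2$. By \eqref{BKS},
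\[
\big\||x|^\beta-|y|^\beta\big\|_r\le\|x^2-y^2\|_{p/2}^\theta\le\big(2(\|x\|_p+\|y\|_p)\|x-y\|_p\big)^\theta .
\]
This proves uniform continuity. It also reduces the second statement to the family of self-adjoint $z=\sum_{i\le d}z_i\otimes v_i\in N\otimes V$ with $\|z\|_p\le1$, for a fixed $V$.

We have $z^2\le h$, where $h=1+d\sum_i\|v_i\|_\infty^2z_i^*z_i$ belongs to $N$ and $\|h\|_{p/2}\le C_V$. Fix $\delta>0$, and put $d_t=(t+\delta h)^{-1/2}\in N$ and $g(s)=s/(1+s)$. The formula $s^\theta=c_\theta\int_0^\infty t^\theta(t^{-1}-(t+s)^{-1})\,dt$ gives
\[
D:=(\delta h+z^2)^\theta-(\delta h)^\theta=c_\theta\int_0^\infty t^\theta\,d_t\,g(d_tz^2d_t)\,d_t\,dt .
\]
Here $0\le d_tz^2d_t\le1/\delta$. Choose a real polynomial $\pi$ with $|\pi-g|\le\delta g$ on $[0,1/\delta]$, and let $\tilde D$ be the same integral with $\pi$ in place of $g$. It converges in norm, and $-\delta D\le\tilde D-D\le\delta D$. Thus $\|\tilde D-D\|_r\le\delta\|D\|_r$, while $\|D-|z|^\beta\|_r\le2(\delta C_V)^\theta$ by \eqref{BKS}. Finally $\tilde D\in N\otimes W$, where $W$ is spanned by the products of at most $2\deg\pi$ elements of $V$. This space does not depend on $z$ or $N$.
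\end{proof}

\section{Contractive and Almost Positive Approximation}

We begin with an averaging argument of Banach--Saks type. Lemma \ref{tight} makes it uniform over the unit ball and over the coefficients. We say that a statement holds for \emph{sufficiently sparse} $k_1<\dots<k_m$ if it holds whenever each $k_j$ exceeds a bound depending on $m$ and $k_1,\dots,k_{j-1}$. Finitely many such statements can be satisfied simultaneously.

\begin{lemma}\label{average}
Let $1<p<\infty$ and $\e>0$. Let $S_k$ be elementary maps with $\sup_k\|S_k\|_{p,\cC}<\infty$. Suppose that $\|S\|_{p,\cC}<\infty$ and that $S_k'v\to S'v$ in $L_{p'}$ for every $v\in R_0$. Then for all large $m$ and sufficiently sparse $k_1<\dots<k_m$, the mean $T=\frac1m\sum_jS_{k_j}$ satisfies
\[
\|T\|_{p,\cC}\le\|S\|_{p,\cC}+\e .
\]
If $S=id$ and the $S_k$ are hermitian, it also satisfies $\nu_{p,\cC}(T)\le\e$.
\end{lemma}

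\begin{proof}
We treat two cases together. In the first, $\Theta(u)=\|u\|_p$ and $J(u)=|u|^{p-1}v^*$, where $u=v|u|$ is the polar decomposition. In the second, all elements are self-adjoint, $\Theta(u)=\|u_+\|_p$ and $J(u)=u_+^{p-1}$. The first $J(u)$ is twice a corner of $\left(\begin{smallmatrix}0&u\\u^*&0\end{smallmatrix}\right)_+^{p-1}$, so the conclusions of Lemma \ref{tight} hold for $J$ in both cases. In both cases $\tau(J(u)u)=\Theta(u)^p$ and $\operatorname{Re}\tau(J(u)z)\le\Theta(u)^{p-1}\Theta(z)$. Young's inequality therefore gives
\begin{equation}\label{grad}
\Theta(u+z)^p-\Theta(u)^p\le p\operatorname{Re}\tau(J(u+z)z).
\end{equation}

Let $K=\sup_k\|S_k\|_{p,\cC}$ and $\delta=\e/2$. For $N\in\cC$ and $x\in\M$ with $\|x\|_p\le1$, put $u_j=\frac1m\sum_{i\le j}S_{k_i}x$. If $m$ is large, uniform continuity gives
\[
K\|J(u_j)-J(u_{j-1})\|_{p'}\le\delta^p/2
\]
for all $x$ and all choices of indices. Once $k_1,\dots,k_{j-1}$ are fixed, the elements $J(u_{j-1})$ form a $p'$-tight family. By ($*$), if $k_j$ is large enough, then
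\[
\|(S_{k_j}'-S')J(u_{j-1})\|_{p'}\le\delta^p/2
\]
for all $x$. With $c=\Theta(Sx)$, inequality \eqref{grad} now yields
\[
\Theta(u_j)^p\le\Theta(u_{j-1})^p+\frac pm\big(c\,\Theta(u_{j-1})^{p-1}+\delta^p\big).
\]
Put $g_j=\delta+j(c+\delta)/m$. If $\Theta(u_{j-1})\le g_{j-1}$, the right side is at most $g_{j-1}^p+pg_{j-1}^{p-1}(c+\delta)/m\le g_j^p$. By induction,
\[
\Theta(Tx)\le g_m=\Theta(Sx)+\e .
\]
The first case gives the norm estimate. The second, applied to $x\le0$, gives the estimate for $\nu_{p,\cC}$.
\end{proof}

\begin{proposition}\label{good}
Let $G$ be a countable group with the AP and let $w$ be a weight. There is a summation method with $\p_n=\check\p_n=\bar\p_n$ such that
\begin{itemize}
\item[(1)] $\|T_{\p_n}\|_{(p)}\le w(p)$ for all $p\ge2$, and $\|T_{\p_n}\|_{(p)}\le1$ for $2\le p\le n$;
\item[(2)] $\nu_{(p)}(T_{\p_n})\to0$ for every integer $p\ge2$;
\item[(3)] $\|T_{\p_n(s\,\cdot\,t)}-T_{\p_n}\|_{(p)}\to0$ for all $s,t\in G$ and every integer $p\ge2$.
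\end{itemize}
These properties pass to subsequences.
\end{proposition}

\begin{proof}
For any weight $w$ put $\|\p\|_w=\sup_{p\ge2}\|T_\p\|_{(p)}/w(p)$. Let $D_w$ be the pointwise closure of the set of finitely supported $\p$ with $\|\p\|_w\le1$. Define
\[
\mathcal S=\{\psi\in M_0A(G):\text{ for every weight $w$ there is $K>0$ with }\psi\in KD_w\}.
\]
This is a linear subspace containing the finitely supported functions.

We claim that if $\psi\in\mathcal S$ and $\|\psi\|_{M_0A}\le1$, then $\psi\in D_w$ for every weight $w$. Since $\sqrt w$ is a weight, there are finitely supported $\psi_k\to\psi$ with $\|T_{\psi_k}\|_{(p)}\le K\sqrt{w(p)}$. Choose $p_0$ with $w(p_0)\ge K^2$. By Lemma \ref{average} and \eqref{mono}, there are means $\p$ of arbitrarily late terms of $(\psi_k)$ with $\|T_\p\|_{(p_0)}\le1+\e$. The same bound holds for $2\le p\le p_0$. For $p\ge p_0$ we have $\|T_\p\|_{(p)}\le K\sqrt{w(p)}\le w(p)$. So $\|\p\|_w\le1+\e$, and the claim follows on letting $\e\to0$.

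The unit ball of $\mathcal S$ is thus the intersection of the unit ball of $M_0A(G)$ with all the sets $D_w$, and so it is weak$^*$ closed. By the Krein--\v Smulian theorem $\mathcal S$ is weak$^*$ closed. The AP gives $1\in\mathcal S$, and the claim gives $1\in D_w$.

Choose finitely supported $\psi_k\to1$ with $\|\psi_k\|_w\le1$. After symmetrizing, $\psi_k=\check\psi_k=\bar\psi_k$. Translating a symbol does not change the norm of the multiplier, because
\begin{equation}\label{transl}
T_\psi(\la(s)x\la(t))=\la(s)\,T_{\psi(s\,\cdot\,t)}(x)\,\la(t).
\end{equation}
Enumerate $G$ and fix $n$. We apply Lemma \ref{average}, for $p=2,\dots,n$, to the maps $T_{\psi_k}$ with $S=id$. At the same time we apply it to the maps $T_{\psi_k(s\,\cdot\,t)}-T_{\psi_k}$ with $S=0$, for $s,t$ among the first $n$ elements of $G$. Take $\e=1/n$ and $k_1\ge n$, and let $\p_n$ be the resulting mean of the $\psi_{k_j}$ divided by $1+1/n$. These functions have the required properties.
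\end{proof}

\section{Maximal Inequalities for $L_p(R)$}

As in Junge's proof of the non-commutative Doob inequality \cite{Ju}, we work on the dual side. There are no conditional expectations here, and we rely on two trace inequalities. The constants in this section depend only on the exponent.

\begin{lemma}\label{incr}
Let $1<q<\infty$. If $0\le Z_1\le\dots\le Z_l\le Z$ and $y_1,\dots,y_l\ge0$ in $\M$, then
\[
\sum_n\tau(Z_n^{q-1}y_n)\le C\|Z\|_q^{q-1}\Big\|\sum_ny_n\Big\|_q .
\]
\end{lemma}

\begin{proof}
Put $Y_n=\sum_{k\le n}y_k$, $Y=Y_l$ and $Z_0=Y_0=0$. We may assume $\|Z\|_q=\|Y\|_q=1$.

Suppose first that $q$ is an integer. Then $P(t)=\sum_n\tau((Z_n+tY_{n-1})^{q-1}y_n)$ is a polynomial of degree at most $q-1$. For $t>0$, \eqref{klein} and the inequality $Z_{n-1}\le Z_n$ give
\[
0\le qtP(t)\le\sum_n\big(\|Z_n+tY_n\|_q^q-\|Z_{n-1}+tY_{n-1}\|_q^q\big)\le(1+t)^q .
\]
Lagrange interpolation at $t=1,\dots,q$ bounds $P(0)$, as required.

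For general $q$, fix an integer $m>q$ and let $s=(m+1)/m$. For $j\in\mathbb Z$ the function $f_j(t)=t/(2^j+t)$ is operator monotone. By the case of exponent $m+1$ and the duality \eqref{dual}, there is $b_j\ge0$ with
\[
f_j(Z_n)^m\le b_j\ \text{ for all }n,\qquad\tau(b_j^s)\le C\tau(f_j(Z)^{m+1}).
\]
The function $2t/(1+t)$ is operator monotone, is at least $t$ on $[0,1]$, and is at most $2t$. Applying it to $b_j$, we may also assume $b_j\le2$. Since $t^{q-1}\le C\sum_j2^{j(q-1)}f_j(t)^m$ for $t\ge0$, we obtain
\[
\sum_n\tau(Z_n^{q-1}y_n)\le C\sum_j2^{jq}\,\tau(b_j\,2^{-j}Y).
\]
Let $\kappa(t)=\min(t,t^{m+1})$. For $0\le b\le2$ and $t\ge0$ we have $bt\le b^s+2\kappa(t)$. Also $f_j(t)^{m+1}\le\kappa(2^{-j}t)$. Using the joint spectral measure of $b_j$ and $Y$, we bound the last sum by a constant times
\[
\sum_j2^{jq}\big(\tau(\kappa(2^{-j}Z))+\tau(\kappa(2^{-j}Y))\big).
\]
Since $1<q<m+1$, we have $\sum_j2^{jq}\kappa(2^{-j}t)\le Ct^q$, and the lemma follows.
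\end{proof}

\begin{lemma}\label{step}
For $1<q<\infty$ and $A,B\in\M_+$,
\[
\tau((A+B)^q)-\tau(A^q)\le C\big(\tau(A^{q-1}B)+\tau(B^q)\big).
\]
\end{lemma}

\begin{proof}
Put $W=A+B$, $\alpha=\tau(W^{q-1}B)$, $\beta=\tau(A^{q-1}B)$ and $\gamma=\tau(B^q)$. By \eqref{klein} it suffices to show $\alpha\le C(\beta+\gamma)$. For $q\le2$, \eqref{BKS} gives $\alpha\le\beta+\gamma$. Let $q>2$, and let $\mu$ be the joint spectral measure of $W$ and $A$. Then
\begin{align*}
0\le\alpha-\beta&=\int(s^{q-1}-t^{q-1})(s-t)\,d\mu\\
&\le(q-1)\int(s^{q-2}+t^{q-2})(s-t)^2\,d\mu=(q-1)\,\tau\big((W^{q-2}+A^{q-2})B^2\big).
\end{align*}
Put $\theta=1/(q-1)$. H\"older's inequality for the joint spectral measures of $(W,B)$ and of $(A,B)$ bounds the right side by $(q-1)(\alpha^{1-\theta}+\beta^{1-\theta})\gamma^\theta$. As $\beta\le\alpha$, this is at most $\alpha/2+C\gamma$.
\end{proof}

\begin{proposition}\label{doob}
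Let $1<p<\infty$. Let $T_n$ be hermitian elementary maps such that $\|T_n\|_{p,\cC}\le1$, $\nu_{p,\cC}(T_n)\to0$ and $\|T_nv-v\|_p\to0$ for all $v\in R_0$. Then some subsequence satisfies \eqref{max} for all $N\in\cC$, with a constant depending only on $p$.
\end{proposition}

\begin{proof}
Let $q=p'$. We choose the subsequence inductively and relabel it $(T_n)$. Once $T_1,\dots,T_{n-1}$ are chosen, the elements
\[
\Big(\sum_{k<n}(T_k'y_k)_+\Big)^{q-1}\qquad(N\in\cC,\ y_k\in\M_+,\ \|y_k\|_q\le1)
\]
form a $p$-tight family, by Lemma \ref{tight}. By ($*$) we can choose $T_n$ so that $\|T_nv-v\|_p\le2^{-n}$ for all $v$ in this family, and $\nu_{p,\cC}(T_n)\le2^{-n}$.

Let $y_1,\dots,y_l\in\M_+$ with $\|\sum y_n\|_q\le1$. Put $z_n=(T_n'y_n)_+$, $Z_n=\sum_{k\le n}z_k$ and $Z=Z_l$. Then $\|z_n-T_n'y_n\|_q\le2^{-n}$. Since $y\mapsto\tau(y^q)$ is superadditive on $\M_+$ (see \cite{FK}), we also have $\sum\tau(z_n^q)\le\sum\tau(y_n^q)\le1$. By the choice of $T_n$,
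\begin{align*}
\tau(Z_{n-1}^{q-1}z_n)&\le\tau\big(T_n(Z_{n-1}^{q-1})\,y_n\big)+2^{-n}\|Z\|_q^{q-1}\\
&\le\tau(Z_{n-1}^{q-1}y_n)+2^{-n}(1+\|Z\|_q^{q-1}).
\end{align*}
Lemmas \ref{step} and \ref{incr} now give
\[
\|Z\|_q^q\le C\sum_n\big(\tau(Z_{n-1}^{q-1}z_n)+\tau(z_n^q)\big)\le C'(1+\|Z\|_q^{q-1}).
\]
Hence $\|Z\|_q\le C''$. For positive $x$ with $\|x\|_p\le1$ it follows that
\[
\sum_n\tau((T_nx)_+y_n)\le1+\sum_n\tau(x\,T_n'y_n)\le1+\tau(xZ)\le1+C''.
\]
By \eqref{dual}, the sequence $(T_nx)_+$ has a majorant $a$ with $\|a\|_p\le1+C''$. Then $\pm T_nx\le a+\sum_k(T_kx)_-$, and the last sum has norm at most $1$. A general $x$ is a linear combination of four positive elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Only the existence of the $T_n$ needs proof. Let $\cC=\{\C\}$ for the first assertion, and let $\cC$ be the class of matrix algebras for the second. A reflexive space with the approximation property has the metric approximation property, by Grothendieck's theorem (see \cite{LT}). So in either case there is a sequence of finite-rank maps $S_k\to id$ in the point-norm topology with $\sup_k\|S_k\|_{p,\cC}<\infty$.

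The transposes converge to $id$ in the point-weak topology. By Mazur's theorem and separability, after taking convex combinations of tails they converge in the point-norm topology. The map $x\mapsto\tau(ax)b$ has norm $\|\cdot\|_{(p)}$ at most $\|a\|_{p'}\|b\|_p$, so a small perturbation makes $S_k$ elementary. If the $S_k$ come from a summation method, these two steps are unnecessary. Averaging $S_k$ with $x\mapsto S_k(x^*)^*$ makes it hermitian.

Lemma \ref{average} with $S=id$, followed by a normalization, produces maps satisfying the hypotheses of Proposition \ref{doob}. They come from a summation method if the $S_k$ do. Pass to a subsequence $(T_n)$ which satisfies \eqref{max} and for which $\sum_n\|T_nv-v\|_p<\infty$ for all $v$ in a countable dense subset of $L_p(R)$. Then $\|\Sup_{n\ge k}(T_nx-x)\|_p\to0$ as $k\to\infty$, first on this subset and then, by \eqref{max}, for all $x$. This gives convergence in norm and b.a.u.
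\end{proof}

\section{Almost Uniform Convergence in $L_2$ and near $L_1$}

In this section $R=VN(G)$ and $T_n=T_{\p_n}$. The next two proofs use variants of Cuculescu's construction for martingales \cite{Cu}. We use continuous cut-offs in order to stay inside $\infty$-tight families.

\begin{proposition}\label{L2}
Let $G$ be any countable group. Every summation method with $|\p_n|\le1$ has a subsequence such that $T_nx\to x$ a.u.\ for all $N$ and all $x\in L_2(\M)$. This applies in particular to the indicator functions of an exhaustion of $G$ by finite sets.
\end{proposition}

\begin{proof}
Fix a continuous $f:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $x\in L_2(\M)$ put $y_n=T_nx$, $a_0=1_{[0,1]}(E_N(x^*x))$, and
\[
c_n=f(|y_na_{n-1}|),\qquad a_n=a_{n-1}c_n,\qquad B_n=a_{n-1}a_{n-1}^*-a_na_n^*\ge0 .
\]
We have $\|\hat x(s)a_0\|_\infty\le1$ for all $s$, and $a_n=a_0a_n$. So, as $x$ and $N$ vary, $y_na_0$, $a_n$ and $B_n$ range over $\infty$-tight families determined by $\p_1,\dots,\p_n$.

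We can therefore choose inductively a subsequence, relabelled $(\p_n)$, and finite sets $\emptyset=F_1\subset F_2\subset\cdots$ such that $|\p_n-1|\le2^{-n}$ on $F_n$, $\supp\p_n\subset F_{n+1}$, and
\[
\|(1-P_{n+1})(y_nB_n)\|_2\le4^{-n}\|x\|_2\quad\text{for all $N$ and $x$.}
\]
Here $P_n$ is the multiplier with symbol $1_{F_n}$. Put $\beta_n=\|y_nB_n^{1/2}\|_2$. Then
\[
\beta_n^2=\tau\big(|y_na_{n-1}|^2(1-c_n^2)\big)\ge\tau(1-c_n^2)\ge\tau(B_n).
\]
On the other hand, pairing $y_nB_n$ with $y_n=x+(y_n-P_{n+1}x)-(1-P_{n+1})x$ gives
\[
\beta_n^2\le\beta_n\big(\|xB_n^{1/2}\|_2+\|y_n-P_{n+1}x\|_2\big)+4^{-n}\|x\|_2^2 .
\]
It follows that
\[
\beta_n\le\|xB_n^{1/2}\|_2+2\|(P_{n+1}-P_n)x\|_2+2^{1-n}\|x\|_2 .
\]
Since $\sum B_n\le1$, we get $\sum\beta_n^2\le25\|x\|_2^2$. Also $\tau(1-a_0)\le\|x\|_2^2$, so the decreasing limit $A$ of $a_na_n^*$ satisfies $\tau(1-A)\le26\|x\|_2^2$. Let $e=1_{[1/2,1]}(A)$. Then $e\le2a_na_n^*$ and $\|y_na_n\|_\infty\le2$, whence
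\[
\tau(1-e)\le52\|x\|_2^2,\qquad\sup_n\|T_n(x)e\|_\infty\le3 .
\]
For $x'\in N\otimes R_0$ we have $\|T_nx'-x'\|_\infty\to0$. Applying the last estimate and Chebyshev's inequality to large multiples of $x-x'$, with $\|x-x'\|_2$ small, proves the a.u.\ convergence.
\end{proof}

\begin{proposition}\label{L1}
Let $2\le r_1<r_2<\cdots$ be integers, let $w$ be a weight with $w(r_j)\le j$, and let $(\p_n)$ be as in Proposition \ref{good}. There is a subsequence such that, for every $N$, we have $T_nx\to x$ in $L_1(\M)$ and b.a.u.\ whenever
\begin{equation}\label{dec}
x=\sum_jx_j\quad\text{with}\quad\rho:=\sum_j2^j\|x_j\|_{r_j'}<\infty .
\end{equation}
\end{proposition}

\begin{proof}
The norm of $T_n$ on $L_{r_j'}(\M)$ is at most $j$. By dominated convergence,
\begin{equation}\label{normconv}
\|T_nx-x\|_1\le\sum_j\|T_nx_j-x_j\|_{r_j'}\longrightarrow0 .
\end{equation}

For $b\in\M$ put $\|b\|_*=\sup_j2^{-j}\|b\|_{r_j}$. Then $|\tau(xb)|\le\rho\|b\|_*$ and $\|T_nb\|_*\le\|b\|_\infty$. We claim that, uniformly over $N$ and over self-adjoint contractions $u\in\M$,
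\begin{itemize}
\item[(a)] $\|T_nu\|_1\le2\|u\|_1+2^{1-n}$ for $n\ge2$;
\item[(b)] $\|(|T_nu|-2)_+\|_*\to0$;
\item[(c)] $\|T_n(aua^*)-aT_n(u)a^*\|_*\to0$, uniformly for $a$ in any $\infty$-tight family.
\end{itemize}
For (a), note that $\|T_nu\|_1\le\|u\|_{n'}\le\|u\|_1^{1-1/n}$, and distinguish whether $\|u\|_1\ge2^{-n}$. For (b), the inequality $\|T_nu\|_n\le1$ shows that $\|(|T_nu|-2)_+\|_{r_j}\le2^{1-n/r_j}$ when $n\ge r_j$, and this norm is always at most $j$. For (c), by approximation we may suppose that $a=\sum_{s\in F}a_s\otimes\la(s)$, with $F$ a fixed finite set and the $a_s$ uniformly bounded. Since $T_n$ is an $N$-bimodule map, \eqref{transl} reduces (c) to
\[
\sup_j2^{-j}\|T_{\p_n(s\,\cdot\,t)}-T_{\p_n}\|_{(r_j)}\to0\qquad(s,t\in G).
\]
This holds because the $j$-th norm tends to $0$ and is at most $2j$.

Let $f(t)=(1-\min(|t|/2,1))^{1/2}$. The products $f(T_1u_1)\cdots f(T_nu_n)$, with self-adjoint contractions $u_k$, form an $\infty$-tight family $\mathcal A_n$, and we put $\mathcal A_0=\{1\}$. We pass inductively to a subsequence for which the quantities in (b), and in (c) for $a\in\mathcal A_{n-1}$, are at most $2^{-n}$. Property (a) is preserved.

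Suppose first that all $x_j$ are positive. Fix $\eta>0$ and $k\ge2$. Put $a_k=1$, and for $n>k$ define
\[
v_n=a_{n-1}^*T_n(x)a_{n-1},\quad u_n=1_{(\eta,\infty)}(v_n)-1_{(-\infty,-\eta)}(v_n),\quad a_n=a_{n-1}f(T_nu_n).
\]
Then $a_n\in\mathcal A_n$, since $f(0)=1$. Let $b_n=\min(|T_nu_n|/2,1)$ and
\[
B_n=a_{n-1}b_na_{n-1}^*=a_{n-1}a_{n-1}^*-a_na_n^* .
\]
We have $T_n'=T_n$ and $T_nu_n\le2b_n+(|T_nu_n|-2)_+$. Hence, by (c) and (b),
\begin{align*}
\eta\,\tau(|u_n|)\le\tau(u_nv_n)&=\tau\big(x\,T_n(a_{n-1}u_na_{n-1}^*)\big)\\
&\le\tau\big(x\,a_{n-1}T_n(u_n)a_{n-1}^*\big)+2^{-n}\rho\le2\tau(xB_n)+2^{1-n}\rho .
\end{align*}
Since $\sum B_n\le1$ and $\tau(x)\le\rho$, it follows that $\sum_{n>k}\tau(|u_n|)\le3\rho/\eta$. By (a), the decreasing limit $A$ of $a_na_n^*$ satisfies
\[
\tau(1-A)\le\sum_{n>k}\tau(b_n)\le3\rho/\eta+2^{-k}.
\]
Let $e_0=1_{[1/2,1]}(A)$. Since $e_0\le2a_{n-1}a_{n-1}^*$, we can write $e_0=a_{n-1}d_n$ with $d_n\in\M$ and $\|d_n\|_\infty^2\le2$. Let $e_n$ be the projection onto the kernel of $|u_n|d_n$. As $|u_n|$ is a projection, $\tau(1-e_n)\le\tau(|u_n|)$. Put $e=e_0\wedge\bigwedge_{n>k}e_n$. Then $eT_n(x)e=(d_ne)^*v_n(d_ne)$ and $d_ne=(1-|u_n|)d_ne$. Therefore
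\begin{equation}\label{weak}
\tau(1-e)\le9\rho/\eta+2^{1-k},\qquad\sup_{n>k}\|eT_n(x)e\|_\infty\le2\eta .
\end{equation}

A general $x$ as in \eqref{dec} is the sum of an element $x'\in N\otimes R_0$ and an element $x''$ of the form \eqref{dec} with $\rho$ as small as we please. We have $\|T_nx'-x'\|_\infty\to0$. Split each term of $x''$ into four positive parts, and apply \eqref{weak} and Chebyshev's inequality to the four resulting sums. Taking $\eta$ small, $\rho$ much smaller than $\eta$, and $k$ large proves the b.a.u.\ convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We decompose according to height, as in Yano's extrapolation theorem. Choose $0=H_0<H_1<\cdots$ tending to infinity, with $\Phi(t)\ge16^jt$ for $t\ge H_j$ and $j\ge1$. Choose integers $2\le r_1<r_2<\cdots$ with $H_j^{1/r_j}\le2$. If $\tau(\Phi(|x|))<\infty$, put $x_j=x\,1_{[H_{j-1},H_j)}(|x|)$. Then $\|x_j\|_1=O(16^{-j})$, and for large $j$,
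\[
\|x_j\|_{r_j'}\le\|x_j\|_1^{1/r_j'}H_j^{1/r_j}\le2\|x_j\|_1^{1/2}=O(4^{-j}).
\]
So $x$ has the form \eqref{dec}. The same is true of every $x\in L_p(\M)$ with $p>1$, since $r_j'\to1$.

Decrease $w$ so that $w(r_j)\le j$, and take $(\p_n)$ from Proposition \ref{good}. By \eqref{mono}, assertion (1) holds for this sequence and all its subsequences, and it implies norm convergence in $L_p$. After passing to the subsequences given by Propositions \ref{L2} and \ref{L1}, we have (3) and (4).

Since $T_n'=T_n$, we have $\nu_{(j')}(T_n)=\nu_{(j)}(T_n)\to0$ for each integer $j\ge2$. For $j=2,3,\dots$ in turn, keep the first $j$ terms of the sequence, and thin out the remaining ones by Proposition \ref{doob} for $p=j$ and $p=j'$. The limiting subsequence satisfies \eqref{max} for both exponents, the first $j$ terms contributing at most $jw(j)$ to the constant. Interpolation gives (2).
\end{proof}

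\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T1}, (1) implies (2) and (3). Assume (2) or (3). By the Hahn--Banach theorem, it suffices to show that $\omega(1)=0$ for every $\omega\in Q(G)$ which vanishes on the finitely supported functions.

Consider the functionals $\omega_{x,y}(\p)=\tau(T_\p(x)y)$, where $d\ge1$, $x,y\in M_d\otimes R_0$, $\|x\|_1\le1$ and $\|y\|_\infty\le1$. They form a balanced subset of $Q(G)$, and $\sup|\omega_{x,y}(\p)|=\|\p\|_{M_0A}$. Their closed convex hull is therefore the unit ball of $Q(G)$. By successive approximation, and after rescaling $\omega$, we can write $\omega=\sum_it_i\omega_{x_i,y_i}$ with $t_i>0$ and $\sum t_i=1$. Let $N=\prod_iM_{d_i}$, with the trace giving mass $t_i$ to the $i$-th factor. Then $x=(x_i)\in L_1(\M)$, $y=(y_i)\in\M$, and
\[
\omega(\p)=\tau(T_\p(x)y)\qquad(\p\in M_0A(G)).
\]
Choose a superlinear $\Phi$ with $\tau(\Phi(|x|))<\infty$. Under (3), there is a summation method with $\|T_nx-x\|_1\to0$. Under (2), choose $(r_j)$ for $\Phi$ as in the preceding proof, and take a summation method for a weight with $w(r_j)\le j$. Since $N$ is a product of matrix algebras, the norm of $T_n$ on $L_{r_j'}(\M)$ is at most $j$, and \eqref{normconv} again gives $\|T_nx-x\|_1\to0$. In both cases $\omega(1)=\lim_n\omega(\p_n)=0$.
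\end{proof}

\begin{remark}\label{sharp}
If Theorem \ref{T1}(1) holds with a bounded $w$, letting $p\to\infty$ gives $\sup_n\|\p_n\|_{M_0A}<\infty$, so $G$ is weakly amenable. Norm convergence on all of $L_1(\M)$, with $N$ the hyperfinite II$_1$ factor, has the same consequence by the uniform boundedness principle.

The restriction $p\ge2$ for a.u.\ convergence is also necessary, as it is for martingales \cite{HR}. Let $(\p_n)$ be any summation method on an infinite group. Choose distinct $s_k\in G$ and $n_1<n_2<\cdots$ with $\sum_{i\le k}|\p_{n_k}(s_i)-1|\le1/k$ and $\p_{n_k}(s_i)=0$ for $i>k$. Let $N=\overline\otimes_{j\ge1}M_{2^j}$. List the matrix units of the first rows of the factors, block after block, as $m_1,m_2,\dots$, and put $d_k=m_k\otimes\la(s_k)$. The sum of the $d_k$ over the $j$-th block has $L_p$-norm $2^{j(1/2-1/p)}$, so $x=\sum d_k$ belongs to $L_p(\M)$ for every $p<2$. Moreover $\|T_{n_k}x-T_{n_{k-1}}x-d_k\|_\infty\to0$. For any projection $e$, summing over the $j$-th block gives
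\[
\tau(e)=\sum_k\|d_ke\|_2^2\le2^{-j}\sum_k\|d_ke\|_\infty^2 .
\]
Hence $\limsup_k\|d_ke\|_\infty^2\ge\tau(e)$, and $T_nx$ does not converge a.u.
\end{remark}

\begin{example}
Lattices in $Sp(1,n)$ and hyperbolic groups are weakly amenable \cite{CH,Oz}, so Theorem \ref{T1} applies to them. The lattices have property (T) for $n\ge2$, and so they admit no summation method by positive definite functions. The theorem also applies to $\mathbb Z^2\rtimes SL(2,\mathbb Z)$, which has the AP but is not weakly amenable \cite{HK}. For this group $w$ may grow arbitrarily slowly, but it cannot be bounded.
\end{example}

\begin{example}
Let $G=SL(3,\mathbb Z)$, which fails the AP \cite{LS}. By \cite{LL}, it has a summation method which is uniformly completely bounded on $L_p(VN(G))$ for $4/3\le p\le4$. For each such $p$, Theorem \ref{T3} gives a summation method satisfying \eqref{max} with matrix coefficients. In particular, one method sums the Fourier series of every element of $L_{4/3}(VN(G))$ b.a.u. For the remaining $1<p<\infty$ no summation method satisfies such an inequality, since it would imply the CBAP, contrary to \cite{LS}.
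\end{example}

\end{document}
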